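\documentclass[12pt, leqno]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\ren}{{\mathbb{R}^N}}
\newcommand{\ve}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\qed}{\hfill$\square$\medskip}
\newcommand{\pf}{\noindent{\sl Proof.} }

\begin{document}
\title{\textbf{Symmetrization in Space and Time for the\\[8pt] Fractional Porous Medium Equation}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the comparison principle after Schwarz symmetrization that is valid for
$$
u_t+(-\Delta)^s(u^m)=0,\qquad 0<s<1,\quad m>1,
$$
a range in which the usual comparison of concentrations is known to be false. If $v$ solves the symmetrized problem, then $\int_0^t u^m\,d\tau$ is less concentrated than $\int_0^t v^m\,d\tau$, and the space-time $L^p$ norm of $u$ does not exceed that of $v$ for $p=m$ and for all $p\ge m+1$. The theory covers every convex nonlinearity, measurable kernels and arbitrary domains. It makes the Barenblatt solution the worst case for a family of space-time estimates. In contrast, we prove that this solution is never the worst case at a fixed time, for any $m>1$ and any $L^p$ norm with $p>1$. We also determine the best $L^1$-$L^\infty$ smoothing constant asymptotically in the mesa limit $m\to\infty$.
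\end{abstract}

\section{The symmetrization problem for the FPME when $m>1$}

Our subject is the comparison by symmetrization of nonnegative solutions of the fractional porous medium equation (FPME)
\begin{equation}\label{fpme}
u_t+(-\Delta)^s(u^m)=0,\qquad x\in\ren,\ t>0,
\end{equation}
where $0<s<1$, $m>1$ and $N\ge1$; see \cite{PQRV} for the basic theory. The aim is to control $u$, with no loss in the constants, by a radial solution $v$. The datum $v_0$ is the decreasing rearrangement $u_0^\#$, or any rearranged function that is more concentrated, written $u_0\prec v_0$. These notions are recalled at the end of the section.

For $s=1$ the answer is classical. After the elliptic work of Talenti \cite{Ta} and the linear parabolic work of Bandle \cite{Ba}, V\'azquez \cite{V82} proved that
\begin{equation}\label{classical}
u(\cdot,t)\prec v(\cdot,t)\qquad\mbox{for every } t>0 .
\end{equation}
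All the $L^p$ norms are then ordered, and the Barenblatt solution gives the best constants in the smoothing effects. For $0<s<1$, V\'azquez and Volzone proved \eqref{classical} when $m\le1$, and deduced best constants in the supercritical part of that range \cite{VV1,VV2}. They also showed that \eqref{classical} is false when $m>1$. A second counterexample was found by V\'azquez \cite{Vmesa} in the limit $m\to\infty$, where the solutions form a mesa with tails. That paper ends by asking for a comparison statement that is both true and useful when $m>1$. The later results known to us, such as \cite{SVV,FV,FPV,Ga}, concern elliptic equations or diffusion that is linear or concave.

We answer this question. The comparison has to be made in space and time together, and the quantity to be compared is $u^m$. We prove that
\begin{equation}\label{intro1}
\int_0^t (u^\#)^m(\cdot,\tau)\,d\tau\ \prec\ \int_0^t v^m(\cdot,\tau)\,d\tau\qquad\mbox{for every } t>0,
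\end{equation}
and that, for every $T>0$ and $Q_T=\ren\times(0,T)$,
\begin{equation}\label{intro2}
\|u\|_{L^p(Q_T)}\le\|v\|_{L^p(Q_T)}\qquad\mbox{if \ $p=m$ \ or \ $m+1\le p\le\infty$.}
\end{equation}
The full statements are Theorems \ref{thm.conc}, \ref{thm.energy} and \ref{thm.norms}. They allow any convex nonlinearity $A(u)$ in place of $u^m$, so they include the one-phase fractional Stefan problem \cite{TEV}. They also allow measurable kernels and exterior Dirichlet conditions on any open set, and \eqref{intro1} allows a forcing term.

Section \ref{sec.baren} contains the sharp estimates that follow for data of given mass, with the Barenblatt solution as the worst case. It also shows that the integration in time cannot be avoided. The known counterexamples come from the tails, and did not exclude that the norms might still be ordered at each time. We prove that they are not: for every $m>1$ and $1<p\le\infty$, the Barenblatt solution fails to give the best constant in the $L^1$-$L^p$ smoothing effect. We prove as well that \eqref{intro2} is false for $1<p<m$. The range $m<p<m+1$ is left open. In Section \ref{sec.mesa} we compute the asymptotic value of the true $L^1$-$L^\infty$ constant as $m\to\infty$.

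The usual proof of \eqref{classical} iterates an elliptic comparison along a time discretization. It cannot work here, since the flow does not preserve $\prec$. We show instead that certain functionals of the {\sl whole future} of a radial solution are monotone for $\prec$. Their derivative with respect to the datum is the solution of a backward linear equation, and we must prove that it decreases with $|x|$. Its diffusivity is $mv^{m-1}$, and the radial monotonicity of this coefficient becomes an advantage once the adjoint state is known to decrease in time. We obtain that sign from a second maximum principle and Kato's inequality. This is the content of Section \ref{sec.radial}. A dynamic programming argument then handles nonradial solutions.

Several ingredients are borrowed. Riesz's inequality was applied to nonlocal equations with truncated, measurable or integrable kernels in \cite{FV,FPV,Ga}. Time splitting is a standard device in linear parabolic symmetrization, see \cite{ALT}. The time integral of $u^m$ is the Baiocchi--Duvaut variable. It is the function $h_m$ of \cite{Vmesa}, and its analogue appears in the symmetrization of the local Stefan problem \cite{GM}.

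\medskip

\noindent{\sc Notations.} $B_R$ is the open ball of radius $R$ centered at the origin, $\omega_N=|B_1|$, and $\chi_E$ is the indicator of $E$. A function is {\sl rearranged} if it is nonnegative, radial and nonincreasing in $|x|$. For $f\ge0$ integrable, $f^\#$ is the rearranged function equimeasurable with $f$; it is always taken in $x$ at fixed $t$. For a set $E$, $E^\#$ is the centered open ball of the same measure, or $\ren$ if $|E|=\infty$. We write $f\prec g$ if $\int_{B_R}f^\#\le\int_{B_R}g^\#$ for all $R$. This is equivalent to $\int\Xi(f)\le\int\Xi(g)$ for all convex $\Xi\ge0$ with $\Xi(0)=0$. We use freely the inequalities of Hardy--Littlewood and Riesz, and the contractivity of $f\mapsto f^\#$ in $L^1$ and $L^2$, cf. \cite{LL}. Functions are extended by zero outside their domain, and $\iint$ is the integral over $Q_T$ unless otherwise indicated.

\section{Setting of the problem. Approximation by bounded kernels}\label{sec.setting}

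Let $K_s(z)=c_{N,s}|z|^{-N-2s}$ be the kernel of $(-\Delta)^s$. We consider symmetric Borel kernels with
\begin{equation}\label{kernel}
K_s(x-y)\le K(x,y)\le\Lambda K_s(x-y)
\end{equation}
for some $\Lambda\ge1$, and the operator $L_K$ associated with the form
$$
\cE(w,\zeta)=\frac12\int_\ren\int_\ren(w(x)-w(y))(\zeta(x)-\zeta(y))K(x,y)\,dxdy .
$$
Let $\Omega\subseteq\ren$ be open, and let $A:[0,\infty)\to[0,\infty)$ be {\sl convex} with $A(0)=0$. We will compare the solution of
\begin{equation}\label{P}
u_t+L_KA(u)=f\ \mbox{ in }\Omega\times(0,T),\qquad u=0\ \mbox{ outside }\Omega,\qquad u(0)=u_0,
\end{equation}
with the solution of
\begin{equation}\label{Ps}
v_t+(-\Delta)^sA(v)=g\ \mbox{ in }\Omega^\#\times(0,T),\qquad v=0\ \mbox{ outside }\Omega^\#,\qquad v(0)=v_0 .
\end{equation}
All the data $u_0,v_0,f,g$ are nonnegative, bounded and integrable, and $v_0$ and $g(\cdot,t)$ are rearranged.

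Put $H^s_\Omega=\{w\in H^s(\ren): w=0 \mbox{ a.e. outside }\Omega\}$. A {\sl solution} of \eqref{P} is a nonnegative $u\in L^\infty(0,T;L^1(\Omega)\cap L^\infty(\Omega))$ such that $A(u)\in L^2(0,T;H^s_\Omega)$ and, for a.e. $t$,
\begin{equation}\label{weak}
\int u(t)\zeta\,dx+\cE\Big(\int_0^tA(u)\,d\tau,\zeta\Big)=\int\Big(u_0+\int_0^tf\,d\tau\Big)\zeta\,dx\qquad\forall\,\zeta\in H^s_\Omega .
\end{equation}
Since solutions are bounded, we may continue $A$ linearly beyond a large value. We therefore assume in the proofs of Sections \ref{sec.setting}--\ref{sec.comp} that $A$ is Lipschitz, with constant $\ell$.

\medskip

\noindent$\bullet$ {\sl Bounded kernels.} Let $X_\Omega$ be the Banach space of bounded integrable Borel functions that vanish outside $\Omega$, with norm $\sup|w|+\|w\|_1$. If $k\ge0$ is a symmetric kernel with $\sup_x\int k(x,y)\,dy=\lambda<\infty$, then
$$
L_kw(x)=\chi_\Omega(x)\int_\ren(w(x)-w(y))\,k(x,y)\,dy
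$$
is a bounded operator in $X_\Omega$ and in $L^1(\Omega)$, and it is symmetric in $L^2(\Omega)$.

\begin{lem}\label{lem.euler}
If $0\le w\in X_\Omega$ and $0<h\lambda\ell\le1$, then $\widetilde w=w-hL_kA(w)$ satisfies $0\le\widetilde w\le\sup w$ and $\widetilde w\prec w$.
\end{lem}

\pf Write $A(w(x))-A(w(y))=q(x,y)(w(x)-w(y))$ with $q$ symmetric and $0\le q\le\ell$. For $x\in\Omega$,
$$
\widetilde w(x)=\Big(1-h\int qk\,dy\Big)w(x)+h\int qk\,w(y)\,dy
$$
is an average of values of $w$. Jensen's inequality and the symmetry of $qk$ give $\int\Xi(\widetilde w)\le\int\Xi(w)$ for every convex $\Xi\ge0$ with $\Xi(0)=0$. \qed

For $n\ge2$ we put
$$
K_n=\min\{K,n\},\qquad A_n(r)=n\int_{1-1/n}^1A(\vartheta r)\,d\vartheta,\qquad f_n(t)=n\int_t^{t+1/n}f(\tau)\,d\tau .
$$
The function $A_n$ is convex, $C^1$ and $\ell$-Lipschitz, and $0\le A(r)-A_n(r)\le\ell r/n$. We extend it linearly to $r<0$. Choosing bounded Borel representatives of the data, we have $f_n\in C([0,T];X_\Omega)$. The problem
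\begin{equation}\label{Pn}
\partial_tu_n+L_{K_n}A_n(u_n)=f_n,\qquad u_n(0)=u_0,
\end{equation}
is an ordinary differential equation in $X_\Omega$. Its vector field is $C^1$ in the unknown, and is Lipschitz both for the supremum norm and for the $L^1$ norm. It has a global solution, which is the limit of the explicit Euler scheme. By Lemma \ref{lem.euler}, $u_n$ is nonnegative and bounded in $L^\infty(0,T;L^1\cap L^\infty)$ uniformly in $n$. If $f=0$, all the norms $\|u_n(t)\|_p$ are nonincreasing in $t$.

The following functions will have an important role:
\begin{equation}\label{Phi}
\Phi_\kappa(r)=(r-\kappa)_+\,(A(r)-A(\kappa))_+,\qquad\kappa\ge0 .
\end{equation}
We write $\Phi_{\kappa,n}$ when $A$ is replaced by $A_n$. The next lemma rests on the classical arguments of Oleinik and Minty.

\begin{lem}\label{lem.conv}
Problem \eqref{P} has a unique solution $u$. As $n\to\infty$ we have $u_n\rightharpoonup u$ weakly and $A_n(u_n)\to A(u)$ strongly in $L^2(Q_T)$. Moreover, $\iint\Phi_{\kappa,n}(u_n)\to\iint\Phi_\kappa(u)$ for all $\kappa\ge0$.
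\end{lem}

\pf (i) {\sl Uniqueness.} Let $u,\widehat u$ be solutions and $W(t)=\int_0^t(A(u)-A(\widehat u))\,d\tau$. Subtract their equations \eqref{weak}, take $\zeta=W'(t)$ and integrate in time. We get
$$
\iint(u-\widehat u)(A(u)-A(\widehat u))+\tfrac12\cE(W(T),W(T))=0 .
$$
Hence $A(u)=A(\widehat u)$, and then \eqref{weak} gives $u=\widehat u$.

\smallskip

\noindent(ii) {\sl Weak limits.} Let $w_n=A_n(u_n)$ and let $\cE_n$ be the form with kernel $K_n$. Multiplying \eqref{Pn} by $w_n$ gives $\int_0^T\cE_n(w_n,w_n)\,dt\le C$. Along a subsequence, $u_n\rightharpoonup u$ and $w_n\rightharpoonup w$ in $L^2(Q_T)$. The functions $K_n^{1/2}(w_n(x,t)-w_n(y,t))$ are bounded in $L^2(\mathbb{R}^{2N}\times(0,T))$. Their weak limit is $K^{1/2}(w(x,t)-w(y,t))$, because $K_n=K$ at a fixed distance from the diagonal when $n$ is large. Thus $w\in L^2(0,T;H^s_\Omega)$.

Put $W_n=\int_0^tw_n$, $W=\int_0^tw$, $b_n=u_0+\int_0^tf_n$ and $b=u_0+\int_0^tf$. Then $b_n\to b$ in $L^2(Q_T)$, and $\cE_n(W_n(t),\zeta)\to\cE(W(t),\zeta)$ for every $\zeta\in H^s_\Omega$. From $u_n+L_{K_n}W_n=b_n$ we obtain \eqref{weak}, with $w$ in place of $A(u)$.

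\smallskip

\noindent(iii) {\sl Identification.} Testing these two equations with $w_n$ and $w$ we find
$$
\iint u_nw_n+\tfrac12\cE_n(W_n(T),W_n(T))=\iint b_nw_n,\qquad \iint uw+\tfrac12\cE(W(T),W(T))=\iint bw .
$$
By lower semicontinuity, $\limsup\iint u_nw_n\le\iint uw$. Since $w_n-A(u_n)\to0$ in $L^2(Q_T)$, it follows that
$$
\limsup\iint|A(u_n)-A(u)|^2\le\ell\,\limsup\iint(u_n-u)(A(u_n)-A(u))\le0 .
$$
So $w=A(u)$ and $w_n\to w$ strongly. By uniqueness the whole sequence converges.

\smallskip

\noindent(iv) Replacing $A_n$ by $A$ changes $\iint\Phi_{\kappa,n}(u_n)$ by $O(1/n)$. The factor $(A(u_n)-A(\kappa))_+$ converges strongly in $L^2$ to $Z=(A(u)-A(\kappa))_+$. As $A$ is strictly increasing where it is positive, $u_n\to u$ in measure on $\{Z>0\}$, locally. Hence the bounded sequence $(u_n-\kappa)_+$ converges weakly to $(u-\kappa)_+$ in $L^2(\{Z>0\})$, and we can pass to the limit in the product. \qed

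The lemma applies to \eqref{Ps} too, with the kernels $J_n=\min\{K_s,n\}$. These are rearranged and integrable, and $J_n(x-y)\le K_n(x,y)$.

\section{The radial problem. Monotonicity of the adjoint state}\label{sec.radial}

In this section $n$ is fixed, and we write $J$, $A$, $g$ for $J_n$, $A_n$, $g_n$. Put $B=\Omega^\#$, $\lambda=\int J$ and
$$
\cL w=\chi_B\,(\lambda w-J*w),\qquad w\in X_B .
$$
Let $\cC$ be the closed convex cone of rearranged functions in $X_B$. We have $g(t)\in\cC$ for all $t$. The convolution of two rearranged functions is rearranged, and $r-h\lambda A(r)$ is nondecreasing if $h\lambda\ell\le1$. Hence the Euler step
\begin{equation}\label{step}
E_{h,t}\,\xi=\xi-h\lambda A(\xi)+h\chi_B\,J*A(\xi)+hg(t)
\end{equation}
maps $\cC$ into itself, and so does the flow of
\begin{equation}\label{rad}
v_t+\cL A(v)=g .
\end{equation}
By Lemma \ref{lem.conv}, the solution of \eqref{Ps} is then rearranged for a.e. $t$.

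We now choose a weight $\psi\in C^1([0,T];X_B)$ with $\psi(t)\in\cC$ and $\psi_t\le0$, and a continuous, compactly supported function $\eta\ge0$ on $[0,\infty)$. We assume that
\begin{equation}\label{either}
\mbox{either}\quad\eta\equiv0\quad\mbox{or}\quad g\equiv0 .
\end{equation}
Put $\Phi(r)=\int_0^\infty\Phi_\kappa(r)\eta(\kappa)\,d\kappa$. For $\xi\in\cC$ and $0\le t_0\le T$ define
\begin{equation}\label{V}
\cI(t,\xi)=\int\big(\psi(x,t)A(\xi)+\Phi(\xi)\big)\,dx,\qquad V(t_0,\xi)=\int_{t_0}^T\cI(t,v(t))\,dt,
\end{equation}
where $v$ solves \eqref{rad} with $v(t_0)=\xi$. The following monotonicity property is the key to the paper.

\begin{prop}\label{prop.key}
If $\xi_0,\xi_1\in\cC$ and $\xi_0\prec\xi_1$, then $V(t_0,\xi_0)\le V(t_0,\xi_1)$.
\end{prop}

\pf (i) {\sl The adjoint equation.} For $0\le\vartheta\le1$ let $v$ be the solution with datum $\xi_\vartheta=(1-\vartheta)\xi_0+\vartheta\xi_1\in\cC$, and put $a=A'(v)$. The derivative $z=\partial_\vartheta v$ satisfies
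$$
z_t+\cL(az)=0,\qquad z(t_0)=\xi_1-\xi_0 .
$$
Let $\varphi\in C^1([t_0,T];X_B)$ be the solution of the linear equation
\begin{equation}\label{adj}
-\varphi_t+a\,\cL\varphi=a\psi+\Phi'(v),\qquad\varphi(T)=0 .
\end{equation}
By the symmetry of $\cL$,
$$
\frac{d}{d\vartheta}V(t_0,\xi_\vartheta)=\int_{t_0}^T\!\!\int(a\psi+\Phi'(v))\,z\,dxdt=\int\varphi(x,t_0)\,(\xi_1-\xi_0)\,dx .
$$
If $\varphi(t_0)$ is rearranged, it is a superposition of indicators of centered balls, and the last integral is nonnegative. So it suffices to prove that $\varphi(t_0)\in\cC$.

\smallskip

\noindent(ii) {\sl Splitting of the source.} We have $\Phi'=S+A'P$, where
$$
S(r)=\int_0^\infty(A(r)-A(\kappa))_+\,\eta(\kappa)\,d\kappa,\qquad P(r)=\int_0^\infty(r-\kappa)_+\,\eta(\kappa)\,d\kappa .
$$
Both functions are nondecreasing and vanish at $0$, and $P'(r)=\int_0^r\eta$. For all $r,r',\kappa\ge0$,
$$
(A(r)-A(\kappa))_+-(A(r')-A(\kappa))_+\le\chi_{\{r>\kappa\}}\,(A(r)-A(r')) .
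$$
Take $r=v(x)$, $r'=v(y)$, and integrate against $\eta(\kappa)J(x-y)\,d\kappa\,dy$. The result is the Kato inequality
\begin{equation}\label{kato}
\cL S(v)\le P'(v)\,\cL A(v) .
\end{equation}
Now introduce
$$
\rho=\psi+P(v)-\cL\varphi ,
$$
so that \eqref{adj} reads
\begin{equation}\label{adj2}
-\varphi_t=S(v)+a\rho .
\end{equation}

\noindent(iii) {\sl We have $\rho\ge0$.} Differentiate $\rho$ in time, and use \eqref{rad} and \eqref{adj2}. The term $P'(v)g$ vanishes by \eqref{either}, and we get
$$
-\rho_t+\cL(a\rho)=-\psi_t+P'(v)\,\cL A(v)-\cL S(v)\ \ge\ 0,
$$
with $\rho(T)=\psi(T)+P(v(T))\ge0$. Therefore $\widehat\rho=e^{\lambda\ell(T-t)}\rho$ satisfies
$$
-\widehat\rho_t=\lambda(\ell-a)\,\widehat\rho+\chi_B\,J*(a\widehat\rho)+\mbox{a nonnegative term}.
$$
The operators on the right preserve positivity, so Picard iteration backwards from $T$ gives $\widehat\rho\ge0$. By \eqref{adj2} we also obtain $\varphi_t\le0$ and $\varphi\ge0$.

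\smallskip

\noindent(iv) {\sl Radial monotonicity.} Consider the continuous function
$$
\omega(t)=\sup\{\varphi(y,t)-\varphi(x,t):\ |x|\le|y|\}\ge0 .
$$
The function $\overline\varphi(x,t)=\sup_{|y|\ge|x|}\varphi(y,t)$ is rearranged, and $\varphi\le\overline\varphi\le\varphi+\omega$. Since $J*\overline\varphi$ is rearranged as well,
\begin{equation}\label{osc}
J*\varphi(y)-J*\varphi(x)\le\lambda\,\omega\qquad\mbox{whenever }|x|\le|y| .
\end{equation}
Fix $x,y\in B$ with $|x|\le|y|$, and put $D(t)=\varphi(y,t)-\varphi(x,t)$. We know that $v(y)\le v(x)$. Hence $S(v(y))\le S(v(x))$ and, {\sl by the convexity of $A$}, $a(y)\le a(x)$. Using $\rho(y)\ge0$ in \eqref{adj2}, and then \eqref{osc} and the fact that $\psi+P(v)$ is rearranged, we get
$$
-D'\le a(y)\rho(y)-a(x)\rho(x)\le a(x)\,(\rho(y)-\rho(x))\le\lambda\,a(x)\,(\omega-D) .
$$
As $D(T)=0$ and $0\le a\le\ell$, this gives $D(t)\le\lambda\ell\int_t^T\omega\,d\tau$. Pairs with $y\notin B$ do not contribute to $\omega$, because $\varphi(y)=0\le\varphi(x)$. Thus $\omega(t)\le\lambda\ell\int_t^T\omega\,d\tau$, and Gronwall's lemma gives $\omega\equiv0$. \qed

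\section{Comparison for general solutions}\label{sec.comp}

From now on we assume that
\begin{equation}\label{data}
u_0\prec v_0,\qquad f(\cdot,t)\prec g(\cdot,t)\quad\mbox{for a.e. } t\in(0,T).
\end{equation}
The basic example is $v_0=u_0^\#$, $g=f^\#$. Since $g$ is rearranged, averaging in time gives $f_n(t)\prec g_n(t)$ for every $t$.

\subsection{The approximate problems}

We keep the notation and assumptions of Section \ref{sec.radial}. In this subsection $u$ and $f$ stand for $u_n$ and $f_n$.

\begin{prop}\label{prop.dp}
We have \ $\displaystyle\int_0^T\cI(t,u^\#(t))\,dt\le V(0,v_0)$.
\end{prop}

\pf (i) {\sl One Euler step.} Let $L_J$ be the operator in $\Omega$ with kernel $J(x-y)$. We claim that for $0\le w\in X_\Omega$ and $h\lambda\ell\le1$,
\begin{equation}\label{onestep}
0\le w-hL_JA(w)+hf(t)\ \prec\ E_{h,t}\,w^\# .
\end{equation}
In $\Omega$ the middle function is the sum of $w-h\lambda A(w)$, $hJ*A(w)$ and $hf(t)$. Integrate it over a set $E\subset\Omega$ of finite measure, and observe that $E^\#\subset B$. Each of the three integrals is at most the integral over $E^\#$ of the corresponding term of $E_{h,t}\,w^\#$. For the first we use Hardy--Littlewood and the monotonicity of $r-h\lambda A(r)$, for the second Riesz's inequality, and for the third $f(t)\prec g(t)$. This proves \eqref{onestep}.

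\smallskip

\noindent(ii) {\sl Dynamic programming.} By Gronwall's lemma, $V(t,\xi)$ is continuous in $t$ and Lipschitz in $\xi$ for the $L^1$ norm, uniformly on bounded subsets of $\cC$. The same holds for $\cI$. Hence
$$
\mathcal F(t)=\int_0^t\cI(\tau,u^\#(\tau))\,d\tau+V(t,u^\#(t))
$$
is continuous. We show that it is nonincreasing.

Fix $t<T$ and let $h>0$ be small. Split $L_{K_n}=L_J+L'$, where $L'$ has the nonnegative kernel $K_n(x,y)-J(x-y)$. Put
$$
w=u(t)-hL'A(u(t)),\qquad y_h=w-hL_JA(w)+hf(t).
$$
By Lemma \ref{lem.euler}, $0\le w\prec u(t)$. In $L^1$ we have $w=u(t)+O(h)$ and $u(t+h)=y_h+o(h)$. Let $v_h$ be the solution of \eqref{rad} with $v_h(t)=w^\#$; then $v_h(t+h)=E_{h,t}\,w^\#+o(h)$ in $L^1$. We apply Proposition \ref{prop.key} twice, first with \eqref{onestep} and then with $w^\#\prec u^\#(t)$:
\begin{align*}
V(t+h,u^\#(t+h))&=V(t+h,y_h^\#)+o(h)\ \le\ V(t+h,E_{h,t}\,w^\#)+o(h)\\
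&=V(t,w^\#)-\int_t^{t+h}\cI(\tau,v_h(\tau))\,d\tau+o(h)\\
&\le V(t,u^\#(t))-h\,\cI(t,u^\#(t))+o(h).
\end{align*}
So the upper right derivative of $\mathcal F$ is nonpositive everywhere, and $\mathcal F(T)\le\mathcal F(0)$. Finally, $\mathcal F(0)=V(0,u_0^\#)\le V(0,v_0)$, again by Proposition \ref{prop.key}. \qed

\subsection{Main results}

We return to the singular kernels \eqref{kernel} and to a general convex $A$. Let $u$ and $v$ solve \eqref{P} and \eqref{Ps}, with data satisfying \eqref{data}.

\begin{thm}\label{thm.conc}
For every Borel function $\psi(x,t)\ge0$ that is radial in $x$, nonincreasing in $|x|$ and nonincreasing in $t$,
\begin{equation}\label{main1}
\iint\psi\,A(u^\#)\,dxdt\le\iint\psi\,A(v)\,dxdt .
\end{equation}
In particular, for all $0<t\le T$,
\begin{equation}\label{main1b}
\int_0^tA(u)\,d\tau\ \prec\ \int_0^tA(u^\#)\,d\tau\ \prec\ \int_0^tA(v)\,d\tau .
\end{equation}
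\end{thm}

\pf Assume first that $\psi$ is as in Section \ref{sec.radial}. Proposition \ref{prop.dp} with $\eta=0$ gives $\iint\psi A_n(u_n)^\#\le\iint\psi A_n(v_n)$. We pass to the limit by Lemma \ref{lem.conv}, since $\psi\in L^2(Q_T)$ and rearrangement is an $L^2$ contraction.

For a general $\psi$, extended by $0$ to $t\ge T$, take smooth probability densities $\varrho_j$ supported in $(0,1/j)$ and put
$$
\psi_j(x,t)=\chi_{B_j\cap\Omega^\#}(x)\int\min\{\psi(x,t+\tau),j\}\,\varrho_j(\tau)\,d\tau .
$$
These weights are as in Section \ref{sec.radial}, $\psi_j\le\psi$, and $\psi_j\to\psi$ a.e. in $\Omega^\#\times(0,T)$. Fatou's lemma gives \eqref{main1}. The first relation in \eqref{main1b} follows from Hardy--Littlewood, and the second is the case $\psi=\chi_{B_R\times(0,t)}$. \qed

\begin{thm}\label{thm.energy}
If $f=g=0$, then for every $\kappa\ge0$,
\begin{equation}\label{main2}
\iint(u-\kappa)_+(A(u)-A(\kappa))_+\,dxdt\le\iint(v-\kappa)_+(A(v)-A(\kappa))_+\,dxdt .
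\end{equation}
\end{thm}

\pf Proposition \ref{prop.dp} with $\psi=0$ says that the continuous function
$$
\kappa\mapsto\iint\big(\Phi_{\kappa,n}(v_n)-\Phi_{\kappa,n}(u_n)\big)
$$
has a nonnegative integral against every $\eta\ge0$. It is therefore nonnegative, and we let $n\to\infty$ by Lemma \ref{lem.conv}. \qed

For the power nonlinearity we obtain the comparison of norms.

\begin{thm}\label{thm.norms}
Let $A(u)=u^m$ with $m>1$, and $f=g=0$. Let $p=m$ or $m+1\le p\le\infty$. Put $e=p$ if $p<\infty$, and $e=m$ if $p=\infty$. Then
\begin{equation}\label{main3}
\|u\|_{L^r(0,T;L^p)}\le\|v\|_{L^r(0,T;L^p)}\qquad\mbox{for all }\ e\le r\le\infty,
\end{equation}
and for a.e. $t\in(0,T)$,
\begin{equation}\label{main4}
\|u(t)\|_p^e\le\frac1t\int_0^t\|v(\tau)\|_p^e\,d\tau .
\end{equation}
\end{thm}

\pf (i) Put $Y(t)=\|u(t)\|_p^e$ and $Z(t)=\|v(t)\|_p^e$. We first show that
\begin{equation}\label{YZ}
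\int_0^tY\,d\tau\le\int_0^tZ\,d\tau\qquad\mbox{for all } t\le T.
\end{equation}
For $p=m$ take $\psi=\chi_{(0,t)}$ in \eqref{main1}. For $p=\infty$ take $\psi=|B_\ve|^{-1}\chi_{B_\ve\times(0,t)}$ and let $\ve\to0$. For $p=m+1$ use \eqref{main2} on $(0,t)$ with $\kappa=0$. For $m+1<p<\infty$ integrate \eqref{main2} against $\kappa^{p-m-2}d\kappa$, noting that
$$
\int_0^r(r-\kappa)(r^m-\kappa^m)\,\kappa^{p-m-2}\,d\kappa=C_{m,p}\,r^p,\qquad 0<C_{m,p}<\infty .
$$

\noindent(ii) By Lemma \ref{lem.conv}, $u_n\to u$ in $L^{2m}(Q_T)$, and by interpolation in every $L^q(Q_T)$ with $1<q<\infty$. Hence the norms $\|u(t)\|_q$ are nonincreasing outside a null set of times, and so is $Y$. Now \eqref{main4} follows from \eqref{YZ}. For finite $r\ge e$ convexity gives
$$
Z^{r/e}-Y^{r/e}\ge\frac re\,Y^{r/e-1}(Z-Y).
$$
The weight $Y^{r/e-1}$ is nonnegative and nonincreasing, so the integral of the right-hand side is nonnegative by \eqref{YZ}. This proves \eqref{main3}; the case $r=\infty$ is obtained in the limit. \qed

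\noindent{\bf Remarks.} (1) For $A(u)=(u-1)_+$, relation \eqref{main1b} compares the time integrals of the temperatures in the one-phase fractional Stefan problem.

\noindent(2) No constant depending on $m$ appears in \eqref{intro1}. It is therefore inherited by any $L^1$ limits of the functions $h_m=\int_0^tu_m^m\,d\tau$ as $m\to\infty$. In the mesa problem of \cite{Vmesa}, it is $h_\infty$, and not $u_\infty$, that obeys a symmetrization principle.

\section{The Barenblatt solution as worst case. Negative results}\label{sec.baren}

In the rest of the paper $\Omega=\ren$, $K=K_s$, $A(u)=u^m$ with $m>1$, and $f=0$. Data are still nonnegative, bounded and integrable. Our solutions are then those of \cite{PQRV}, from which we take the following facts. Mass is conserved and the comparison principle holds. For $t>0$ solutions are continuous, they are strong ($u_t\in L^\infty(\tau,\infty;L^1)$ for $\tau>0$), and they satisfy the B\'enilan--Crandall inequality $u_t\ge-u/((m-1)t)$.

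The Barenblatt solution of mass $M$ was constructed in \cite{VB}; see also \cite[Section 3]{Vmesa}. It has the form
$$
U_M(x,t)=t^{-\alpha}F_M(xt^{-\beta}),\qquad\beta=\frac1{N(m-1)+2s},\quad\alpha=N\beta .
$$
The profile $F_M$ is positive, bounded, continuous and rearranged, and $|y|^{N+2s}F_M(y)$ has a positive limit at infinity. Moreover, $U_M(x,t)=MU_1(x,M^{m-1}t)$. We will use the identity
\begin{equation}\label{expo}
2s\beta=1-(m-1)\alpha\in(0,1).
\end{equation}

\subsection{Sharp space-time estimates}

\begin{thm}\label{thm.worst}
Let $u$ be a solution of mass $M$. For every $\psi$ as in Theorem {\rm\ref{thm.conc}},
\begin{equation}\label{worst}
\iint\psi\,u^m\le\iint\psi\,(u^\#)^m\le\iint\psi\,U_M^m ,
\end{equation}
and the bound is optimal. In particular, for $0\le\sigma<\min\{2s,N\}$ we have, with best constant,
$$
\int_0^T\!\!\int_\ren\frac{u^m(x,t)}{|x|^\sigma}\,dxdt\le\frac{T^{(2s-\sigma)\beta}}{(2s-\sigma)\beta}\int_\ren\frac{F_M^m(y)}{|y|^\sigma}\,dy .
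$$
\end{thm}

\pf Take $M'>M$, and $R$ such that $\int_{B_R}F_{M'}\ge M$. For small $\tau$ we have $U_{M'}(\cdot,\tau)\ge\|u_0\|_\infty$ in $B_{R\tau^\beta}$, and this ball carries mass at least $M$. Hence
\begin{equation}\label{dirac}
u_0\prec U_{M'}(\cdot,\tau)\qquad\mbox{for all small }\tau>0 .
\end{equation}
Apply Theorem \ref{thm.conc} with $v(t)=U_{M'}(t+\tau)$. By \eqref{expo}, $\int U_M^m\,dx=Ct^{2s\beta-1}$ is integrable at $t=0$. So $v^m\to U_M^m$ in $L^1(Q_T)$ as $\tau\to0$ and $M'\to M$. This proves \eqref{worst} for bounded $\psi$, and monotone convergence does the rest. Optimality follows by taking $u(t)=U_M(t+\tau)$ with $\tau\to0$. The last formula is the case $\psi=|x|^{-\sigma}$. \qed

\subsection{Failure at a fixed time}

\begin{thm}\label{thm.neg}
Let $m>1$, $0<s<1$, $N\ge1$ and $M,T>0$. In each of the following cases there is a bounded, compactly supported, rearranged datum of mass $M$ whose solution has the stated property.

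\noindent{\rm(a)} Given $1<p\le\infty$: \ $\|u(T)\|_p>\|U_M(T)\|_p$.

\noindent{\rm(b)} Given $1<p<m$: \ $\|u\|_{L^p(Q_T)}>\|U_M\|_{L^p(Q_T)}$.
\end{thm}

The idea is to remove the far tail of the Barenblatt solution at a small time $\tau$. This saves a mass of order $\tau^{2s\beta}$ and has little effect on the later norms. The price is a delay $\tau$, which is much smaller precisely because $m>1$.

\medskip

\pf The scaling $u\mapsto\mu\,u(\nu x,\mu^{m-1}\nu^{2s}t)$ allows us to adjust mass and time independently. It is thus enough to find an example for some $M$ and some $T$.

\smallskip

\noindent(i) {\sl The data.} For $0<\tau\le1\le R$ put $\widetilde U(t)=U_1(t+\tau)$ and $u_0=\widetilde U(0)\chi_{B_R}$. Let $1-\delta$ be the mass of $u_0$. The difference $d=\widetilde U-u$ is nonnegative, and $\int d(t)\,dx=\delta$ for all $t$. The decay of $F_1$ gives
\begin{equation}\label{tail}
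\delta\ge c\,\tau^{2s\beta}R^{-2s},\qquad\|d(0)\|_\infty\le C\tau^{2s\beta}R^{-N-2s}\le C\delta R^{-N}.
\end{equation}
Here and below the constants do not depend on $\tau$ or $R$.

\smallskip

\noindent(ii) {\sl Effect of the truncation.} Let $z=\int_0^2(\widetilde U^m-u^m)\,dt\ge0$. By \eqref{expo} and \eqref{weak},
$$
\|z\|_1\le m\delta\int_0^2\|U_1(t)\|_\infty^{m-1}dt\le C\delta,\qquad(-\Delta)^sz=d(0)-d(2)\le C\delta R^{-N}.
$$
Let $\mathcal P_\sigma=e^{-\sigma(-\Delta)^s}$. The identity $z=\mathcal P_\sigma z+\int_0^\sigma\mathcal P_{\sigma'}(-\Delta)^sz\,d\sigma'$ gives $z\le C\delta(\sigma^{-N/2s}+\sigma R^{-N})$. Taking $\sigma=R^{N/2}$ we find
\begin{equation}\label{small}
\|z\|_\infty\le\ve_R\,\delta,\qquad\mbox{with $\ve_R$ independent of $\tau$ and $\ve_R\to0$ as }R\to\infty .
\end{equation}

Put $t_0=1$ in case (a) and $t_0=0$ in case (b). As before, let $e=p$ if $p<\infty$ and $e=m$ if $p=\infty$. We claim that for each $\ve>0$ there is $R$ such that
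\begin{equation}\label{claim}
\int_{t_0}^2\big(\|\widetilde U(t)\|_p^e-\|u(t)\|_p^e\big)\,dt\le\ve\delta\qquad\mbox{for all }\tau\in(0,1].
\end{equation}
If $p=\infty$, \eqref{small} gives $\int_1^2\|u\|_\infty^m\,dt\ge\int_1^2\widetilde U^m(x,t)\,dt-\ve_R\delta$ for a.e. $x$, and we let $x\to0$.

If $p<\infty$ we use $\widetilde U^p-u^p\le p\,\widetilde U^{p-1}d$, and split the domain at a level $\mu>0$. The region $\{\widetilde U<\mu\}$ contributes at most $2p\mu^{p-1}\delta$. In the region $\{\widetilde U\ge\mu\}$, the point $x$ stays in the centered ball of volume $1/\mu$. There we also have $\widetilde U^{p-m}\le C_\mu$, because either $p<m$, or $t\ge1$ and $\widetilde U$ is bounded. Since $\widetilde U^{m-1}d\le\widetilde U^m-u^m$, this region contributes at most $p\,C_\mu\mu^{-1}\ve_R\delta$. Choosing first $\mu$ and then $R$ proves \eqref{claim}.

\smallskip

\noindent(iii) {\sl Conclusion.} With $\alpha_p=\alpha(1-1/p)$ we have
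$$
\|U_M(t)\|_p=M^{1-(m-1)\alpha_p}\,t^{-\alpha_p}\|F_1\|_p,
$$
and the exponent of $M$ is positive. The integral $I=\int_{t_0}^2\|U_1(t)\|_p^e\,dt$ is finite in both cases, and for some $c_0>0$,
$$
\int_{t_0}^2\|U_{1-\delta}(t)\|_p^e\,dt\le I-c_0\delta .
$$
On the other hand, $\int_{t_0}^2\|\widetilde U(t)\|_p^e\,dt\ge I-C\tau^\nu$, where $\nu=1$ in case (a) and $\nu=1-(p-1)\alpha$ in case (b). By \eqref{expo}, $\nu>2s\beta$ in both cases. Fix $R$ so that \eqref{claim} holds with $\ve=c_0/2$. By \eqref{tail}, $C\tau^\nu<c_0\delta/2$ for small $\tau$, and then
$$
\int_{t_0}^2\|u(t)\|_p^e\,dt>\int_{t_0}^2\|U_{1-\delta}(t)\|_p^e\,dt .
$$
For $t_0=0$ this is (b). For $t_0=1$ it gives (a) at some time in $(1,2)$. \qed

\noindent{\bf Remark.} By \eqref{dirac} and continuity, both strict inequalities persist when $U_M$ is replaced by $v(t)=U_{M'}(t+\tau)$, with $M'>M$ close to $M$ and $\tau$ small. These are counterexamples with bounded rearranged data $u_0\prec v_0$. The case $p=m$, $t_0=1$ of the proof also shows that the monotonicity of $\psi$ in time cannot be dropped from Theorem \ref{thm.conc}.

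\section{The best smoothing constant in the mesa limit}\label{sec.mesa}

Let $\cK_m$ be the least constant such that all solutions satisfy
\begin{equation}\label{smooth}
\|u(t)\|_\infty\le\big(\cK_m\,\|u_0\|_1^{2s/N}\,t^{-1}\big)^\alpha,\qquad\frac1\alpha=m-1+\frac{2s}N .
\end{equation}
Theorem \ref{thm.neg} says that $\cK_m>F_1(0)^{1/\alpha}$ for every $m>1$. The behaviour of $\cK_m$ for large $m$ is governed by the torsion problem. For an open set $D$ of finite measure, let $\theta_D\in H^s_D$ be the solution of $(-\Delta)^s\theta_D=1$ in $D$. By Getoor's formula \cite{Ge},
$$
\theta_{B_1}(x)=\gamma\,(1-|x|^2)_+^s,\qquad\gamma=\frac{\Gamma(N/2)}{4^s\,\Gamma(1+s)\,\Gamma(N/2+s)} .
$$
It is known that $\theta_D\prec\theta_{D^\#}$, cf. \cite{SVV,FV}. This is also the limit $t\to\infty$ of \eqref{main1b} with $A(u)=u$, $u_0=\chi_D$ and $f=0$. Consequently,
\begin{equation}\label{torsion}
\|\theta_D\|_\infty\le\Theta\,|D|^{2s/N},\qquad\Theta=\gamma\,\omega_N^{-2s/N}.
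\end{equation}

\begin{thm}\label{thm.best}
For every $m>1$,
$$
\frac{m-1}{m}\;m^{-\frac{2s}{N(m-1)}}\ \le\ \frac{m\,\cK_m}{\Theta}\ \le\ \Big(\frac m{m-1}\Big)^2m^{\frac{2s}{Nm}} .
$$
In particular, $m\,\cK_m\to\Theta$ as $m\to\infty$.
\end{thm}

\pf (i) {\sl Upper bound.} Let $u$ have mass $M>0$, and put $k=\|u(t)\|_\infty$, $w=u^m(t)$. For a.e. $t$ we have $w\in H^s$ and, by the B\'enilan--Crandall inequality,
$$
(-\Delta)^sw\le c:=\frac{k}{(m-1)t} .
$$
The open set $D=\{w>k^m/m\}$ has measure at most $Mm^{1/m}/k$. The function $\zeta=(w-c\theta_D-k^m/m)_+$ belongs to $H^s_D$, and
$$
\cE(\zeta,\zeta)\le\cE(w-c\theta_D,\zeta)\le0 .
$$
Hence $\zeta=0$, and \eqref{torsion} gives
$$
\Big(1-\frac1m\Big)k^m\le\frac{k\,\Theta}{(m-1)t}\Big(\frac{Mm^{1/m}}{k}\Big)^{2s/N}.
$$
This is the upper bound. It extends to all $t$ because $\|u(t)\|_\infty$ is nonincreasing.

\smallskip

\noindent(ii) {\sl Lower bound.} Write $\theta=\theta_{B_1}$ and $m'=m/(m-1)$. If $\Xi\ge0$ is smooth, convex and vanishes near $0$, then $(-\Delta)^s\Xi(\theta)\le\Xi'(\theta)$ pointwise in $\ren$. Letting $\Xi(r)\to r^{m'}$ we obtain $(-\Delta)^s\theta^{m'}\le m'\theta^{m'-1}$ in the weak sense, with $\theta^{m'}\in H^s$. It follows that
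$$
\underline u(x,t)=\Big(\frac{\theta(x)}{m(t+1)}\Big)^{1/(m-1)}
$$
is a strong subsolution of \eqref{fpme}, since
$$
(-\Delta)^s\underline u^m\le\frac{\underline u}{(m-1)(t+1)}=-\underline u_t .
$$
Let $u$ be the solution with datum $\underline u(\cdot,0)$. Testing the difference of the equations with smooth nondecreasing approximations of $\chi_{\{\underline u^m>u^m\}}$ shows, as usual, that $\int(\underline u-u)_+\,dx$ is nonincreasing. Thus $u\ge\underline u$, and
$$
\|u_0\|_1\le\omega_N\,(\gamma/m)^{1/(m-1)},\qquad\|u(m-1)\|_\infty\ge(\gamma/m^2)^{1/(m-1)} .
$$
Inserting these values into \eqref{smooth} at $t=m-1$ gives the lower bound. \qed

\noindent{\bf Remark.} The number $\Theta$ is the height of the torsion function of the ball of unit volume. The almost extremal data in (ii) approach the indicator of a ball, that is, a mesa without tails. The limit of $mF_1^m$ found in \cite{Vmesa} has the same shape as that torsion function, but it is supported in a ball of volume less than one, since part of the mass has gone into the tails.

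\section*{Comments and open problems}

\noindent- We neither prove nor disprove \eqref{intro2} for $m<p<m+1$. The power $r^p$ is a positive superposition of the functions $\Phi_\kappa$ only when $p\ge m+1$, so that range needs a different argument.

\medskip

\noindent- The value of $\cK_m$ for finite $m>1$ is unknown, and so is the shape of the extremal data, if they exist. By Theorem \ref{thm.neg}, the Dirac mass is not extremal.

\medskip

\noindent- We have not studied the cases of equality in Theorems \ref{thm.conc} and \ref{thm.energy}.

\noindent\textit{Mathematics Subject Classification.} 35K65, 35R11, 35B45, 35B51, 76S05.

\medskip

\noindent\textit{Keywords and phrases.} Fractional porous medium equation, Schwarz symmetrization, concentration comparison, adjoint equation, best constants, mesa limit.

\end{document}
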